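# Exact Visibility and Recoherence Threshold of a Damped Vibrating RF SQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the visibility of Rabi oscillations of an RF SQUID whose loop contains a damped vibrating beam. Within the adiabatic model, with the coupling kept to second order in the displacement, the result is exact at all times. It holds for any nonzero temperature and any damping, coupling strength and flux bias, with no rotating-wave or Markov approximation. For a beam of high quality factor we derive a closed formula for the number of recoherence peaks. We also show that zero-mean classical Gaussian noise cannot produce recoherence at the degeneracy point.

## I. INTRODUCTION

A qubit that shifts the frequency of a mechanical resonator loses coherence as the two conditional states of the resonator drift apart. It regains coherence when they rephase, provided that damping has not intervened. Buks and Blencowe [1] proposed to observe this effect in an RF SQUID containing a suspended beam. They calculated the visibility for weak coupling and no damping, and multiplied it by an estimated damping factor.

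Damping has been treated more carefully in several limits. The rotating-wave master equation was solved in Refs. [2–4]. Ref. [5] kept the counter-rotating terms of the coupling, used a Born–Markov equation, and integrated it numerically at strong coupling. Ref. [6] solved the undamped problem at any coupling and found the characteristic exponents for a white-noise bath. For a general harmonic environment the visibility is a functional determinant, for which the long-time rate [7,8] and some short-time limits [8] are known. Its full time dependence has been obtained numerically [9,10]. To our knowledge, no analytic solution at all times has been given for a quantum Brownian oscillator.

In the present paper we obtain such a solution, Eq. (23), expressed through the roots of one scalar equation. The key step is to reduce the usual two-component Keldysh determinant to a scalar convolution operator plus a term of finite rank. We then find a necessary and sufficient condition for thermal recoherence at high quality factor, Eq. (29). The device proposed in Ref. [1] turns out to show no recoherence, and we determine the quality factor that it needs.

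Sections II and III define the model and the protocol. The thermal average is performed in section IV and evaluated in section V. Section VI treats the recoherence condition, section VII applies it to a device, and section VIII concludes.

Related determinants have been evaluated for classical Gaussian noise (see Ref. [11] for a recent account) and for rational Wiener–Hopf symbols [12]. Our main mathematical tool is the Geronimo–Case–Borodin–Okounkov identity [13], in the continuous form proved by Basor and Chen [14].

## II. HAMILTONIAN OF THE OPEN SYSTEM

We set $\hbar=1$ and $\beta=1/k_BT<\infty$. The beam has displacement $x$, mass $m$ and frequency $\omega_0$. In the adiabatic approximation the two lowest SQUID levels are [1]

$$\varepsilon_\pm(x)=\pm\sqrt{\eta^2(\phi_e+2\pi x/x_\phi)^2+\Delta^2}\simeq\pm\left[\varepsilon_*+\tfrac{k}{2}(x-x_*)^2\right].\tag{1}$$

Here $\phi_e$ is the flux bias and $\eta,\Delta,x_\phi$ are device constants. The second form is the expansion to second order about $x=0$, with $k=\varepsilon_+''(0)$ and $x_*=-\varepsilon_+'(0)/k$. At the degeneracy point $\phi_e=0$ one has $x_*=0$ and $k=\zeta m\omega_0^2$, where $\zeta$ is the coupling constant of Ref. [1].

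Let $H_0$ describe the beam linearly coupled to a harmonic bath [15]. Up to constants, the two conditional Hamiltonians are

$$H_\pm=H_0+\tfrac12k_\pm(x-x_*)^2,\qquad k_\pm=\bar k\pm k,\qquad k>0.\tag{2}$$

Equation (1) has $\bar k=0$. The choice $k_-=0$ describes a beam that has equilibrated with the SQUID in its lower level. No approximation is made to Eq. (2) until section VI.

The bath enters through two equilibrium functions of $H_0$,

$$\chi(s)=i\theta(s)\langle[x(s),x(0)]\rangle_0,\qquad C(s)=\tfrac12\langle\{x(s),x(0)\}\rangle_0 .$$

Let $\tilde\chi(z)$ be the Laplace transform of $\chi$. By the fluctuation–dissipation theorem the Fourier transform of $C$ is

$$S(\omega)=\coth(\beta\omega/2)\operatorname{Im}\tilde\chi(-i\omega).$$

We assume that $S(\omega)>0$ for all real $\omega$. From section V onward we also assume a rational susceptibility,

$$\chi(s)=\sum_{a=1}^{N}c_ae^{-\lambda_as}\quad(s>0),\qquad \operatorname{Re}\lambda_a>0,\qquad \sum_ac_a=0.\tag{3}$$

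This includes damping with memory and beams with several modes. Ohmic damping has $N=2$:

$$\tilde\chi(z)=\frac{1}{m(z^2+\gamma z+\omega_0^2)},\qquad\gamma=\omega_0/Q.\tag{4}$$

## III. RABI OSCILLATIONS

We use the protocol of Ref. [1]. For $t<0$ a large bias fixes the circulating current, which exerts a constant force $F$ on the beam. The beam and the bath are therefore in the joint thermal state of $H_0-Fx$, with mean displacement $x_0=F\tilde\chi(0)$. At $t=0$ the bias is switched to its working value.

As in Ref. [1], we neglect the dependence of the SQUID eigenvectors on $x$. The oscillating part of the signal is then proportional to $\operatorname{Re}[\nu(t)e^{-2i\varepsilon_*t}]$, where

$$\nu(t)=\left\langle e^{iH_-t}e^{-iH_+t}\right\rangle.\tag{5}$$

The visibility is $|\nu(t)|$.

The initial state is a displaced equilibrium state. Under evolution with $H_0$, the variable $y=x-x_*$ is thus Gaussian, with covariance $C$ and mean

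$$\mu(s)=-x_*+F\int_s^\infty\chi(s')\,ds'.\tag{6}$$

## IV. THERMAL AVERAGING

Write $(f,f')=\int f(s)f'(s)\,ds$, without complex conjugation. Regard $\chi$ and $C$ as integral operators on $(0,t)$ with kernels $\chi(s-s')$ and $C(s-s')$.

Consider first a finite bath. Split each propagator in Eq. (5) into Trotter steps of length $\delta s$, and use

$$e^{\mp ik_\pm y^2\delta s/2}\propto\int d\xi_\pm\,e^{\pm i(\xi_\pm^2/2k_\pm+\xi_\pm y)\delta s}.$$

Let $\xi_d=\xi_+-\xi_-$ and $\xi_m=(\xi_++\xi_-)/2$. The commutators of $y$ are c-numbers, so the average of the operator factors is the Feynman–Vernon functional [16]

$$\exp\left[i(\xi_d,\mu)+i(\xi_d,\chi\xi_m)-\tfrac12(\xi_d,C\xi_d)\right].$$

The remaining weight is

$$\exp\left\{\frac{i}{k_+k_-}\left[\bar k(\xi_d,\xi_m)-k(\xi_m,\xi_m)-\frac k4(\xi_d,\xi_d)\right]\right\}.$$

The integral over $\xi_m$ has a prefactor independent of $\chi$ and $C$. It leaves the exponent $(i/4k)(\xi_d,A_t\xi_d)+i(\xi_d,\mu)$, where

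$$A_t=1+2ikC+\bar k(\chi+\chi^T)+k_+k_-\chi\chi^T.\tag{7}$$

The imaginary part $2kC$ of this symmetric operator is positive definite, so $A_t$ is invertible. Integrating over $\xi_d$, and fixing the normalization from the case $\chi=C=0$, gives

$$\nu(t)=(\det A_t)^{-1/2}\exp\left[-ik(\mu,A_t^{-1}\mu)\right].\tag{8}$$

All kernels are continuous, since $\chi(0)=0$. The determinant therefore tends to a Fredholm determinant as $\delta s\to0$. The continuum limit of the bath and the case $k_+k_-=0$ follow by continuity. The square root is continued from $\nu(0)=1$.

## V. EFFECT OF MECHANICAL DAMPING

### A. Reduction to a Convolution

The kernel of $\chi\chi^T$ is

$$\int_{-\infty}^{\infty}\chi(s-s'')\chi(s'-s'')\,ds''-\int_0^\infty\chi(s+s'')\chi(s'+s'')\,ds''.$$

The first term is a convolution, and by Eq. (3) the second has rank at most $N$. Let $e_\lambda(s)=e^{-\lambda s}$ and $e_a=e_{\lambda_a}$. Then

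$$A_t=W_t+\sum_{a,b=1}^N\mathsf G_{ab}\,e_ae_b^T,\qquad \mathsf G_{ab}=-\frac{k_+k_-c_ac_b}{\lambda_a+\lambda_b}.\tag{9}$$

Here $W_t$ is the convolution on $(0,t)$ whose two-sided Laplace transform is the even function

$$\sigma(z)=1+\bar k\left[\tilde\chi(z)+\tilde\chi(-z)\right]+k_+k_-\tilde\chi(z)\tilde\chi(-z)-ik\cot\frac{\beta z}{2}\left[\tilde\chi(z)-\tilde\chi(-z)\right].\tag{10}$$

On the imaginary axis $\operatorname{Im}\sigma=2kS>0$, so $W_t$ is also invertible.

Add an index $0$, with $e_0=1$ and $\mathsf G_{0a}=\mathsf G_{a0}=\mathsf G_{00}=0$. Equation (6) becomes $\mu=\sum_{a=0}^N\mu_ae_a$, with $\mu_0=-x_*$ and $\mu_a=Fc_a/\lambda_a$. Defining $\mathsf M_{ab}=(e_a,W_t^{-1}e_b)$, we have

$$\det A_t=\det W_t\,\det(1+\mathsf{MG}),\qquad (e_a,A_t^{-1}e_b)=\left[(1+\mathsf{MG})^{-1}\mathsf M\right]_{ab}.\tag{11}$$

It remains to find $\det W_t$ and $\mathsf M$.

### B. Poles and Roots

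In $\operatorname{Re}z>0$ the poles of $\sigma$ are $\lambda_1,\dots,\lambda_N$ and the Matsubara frequencies $\lambda_{N+n}=2\pi n/\beta$, $n\ge1$. Denote the zeros in that half-plane by $z_j$. For Ohmic damping, with $\omega_\pm^2=\omega_0^2+k_\pm/m$, they solve

$$(z^2+\omega_+^2)(z^2+\omega_-^2)-\gamma^2z^2+i\gamma(\omega_+^2-\omega_-^2)\,z\cot\frac{\beta z}{2}=0.\tag{12}$$

Replacing $z\cot(\beta z/2)$ by $2/\beta$ gives a white-noise quartic of the kind found in Ref. [6].

We take the generic case, in which the poles are distinct and do not cancel, and the zeros are simple. Coincidences are obtained as limits, because Eq. (8) is continuous in the parameters.

Outside small disks of fixed radius around the poles, $\sigma-1=O(z^{-2})$. The residue at $\lambda_j$ is $O(j^{-3})$. By Rouché's theorem, each sufficiently distant disk contains exactly one zero, at distance $O(j^{-3})$ from its pole.

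Now take a large right half-disk whose arc passes midway between two poles. On its boundary $\sigma$ avoids the negative real axis, so it contains equally many zeros and poles. The zeros can thus be labeled so that $z_j-\lambda_j=O(j^{-3})$, and

$$\sigma(z)=\sigma_+(z)\sigma_+(-z),\qquad \sigma_+(z)=\prod_{j\ge1}\frac{z+z_j}{z+\lambda_j}.\tag{13}$$

Indeed, the ratio of the two sides of the first equation is entire and tends to $1$ on circles passing between the poles.

Let $R(z)=\sigma_+(-z)/\sigma_+(z)$. Its poles in the left half-plane are at $-z_j$, with residues

$$R_j=\sigma_+(z_j)(\lambda_j-z_j)\prod_{i\neq j}\frac{\lambda_i-z_j}{z_i-z_j}=O(j^{-3}).\tag{14}$$

Closing the contour along the same circles shows that the inverse transform of $R-1$ is

$$h(s)=\sum_jR_je^{-z_js},\qquad s>0.$$

Let $\mathcal H_t$ be the operator on $L^2(0,\infty)$ with kernel $h(t+s+s')$, and define

$$\rho_j=\sqrt{R_j}\,e^{-z_jt/2},\qquad \mathsf K_{ij}=\frac{\rho_i\rho_j}{z_i+z_j},\qquad \mathsf v_j(\lambda)=\frac{\rho_j}{\lambda-z_j}.\tag{15}$$

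The signs of the square roots will cancel. Let $\Phi$ have columns $\rho_je^{-z_js}$. It is a Hilbert–Schmidt operator by Eq. (14), and

$$\mathcal H_t=\Phi\Phi^T,\qquad \mathsf K=\Phi^T\Phi.\tag{16}$$

Both operators are therefore of trace class for every $t\ge0$.

### C. The Determinant

We use the following result of Ref. [14], stated for an even symbol. Suppose that on the imaginary axis $\sigma-1$ is bounded and integrable, and $\sigma$ is bounded away from zero with winding number zero. Suppose also that the inverse transform of $\sigma-1$ is integrable with weight $1+|s|$. Then

$$\det W_t=E\,e^{ct}\det(1-\mathcal H_t^2),\qquad c=\ell(0),\qquad\ln E=\int_0^\infty s\,\ell(s)^2ds,\tag{17}$$

where $\ell$ is the inverse transform of $\ln\sigma$.

These conditions hold here. The function $\sigma-1$ is analytic and $O(z^{-2})$ in a strip around the imaginary axis, and $\operatorname{Im}\sigma>0$ on the axis.

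Equation (13) gives $\ell(s)=\sum_j(e^{-\lambda_js}-e^{-z_js})/s$ for $s>0$. The integral in Eq. (17) is then a sum of Frullani integrals, and

$$\det W_t=E\,e^{ct}\det(1-\mathsf K^2),\qquad c=\sum_j(z_j-\lambda_j),\qquad E=\prod_j\frac{\sigma_+(\lambda_j)}{\sigma_+(z_j)}.\tag{18}$$

In particular, $\mathsf D=(1-\mathsf K^2)^{-1}$ exists.

### D. The Matrix $\mathsf M$

On $L^2(0,\infty)$ let $L$ be the causal convolution with transform $\sigma_+$, and let $U=L^T$. The operator $L$ has a causal inverse. The half-line convolution with symbol $\sigma$ is $W=UL$, and the one with symbol $R$ is $B=UL^{-1}$. Since $R(z)R(-z)=1$,

$$UW^{-1}L=BB^T=1-\mathcal H_0^2.$$

Let $\Pi$ project onto $(t,\infty)$. The block-inverse formula reads

$$W_t^{-1}=W^{-1}-W^{-1}\Pi\,(\Pi W^{-1}\Pi)^{-1}\,\Pi W^{-1}.$$

Causality gives $\Pi U=\Pi U\Pi$, and hence

$$(\Pi W^{-1}\Pi)^{-1}=L\Pi\,(\Pi BB^T\Pi)^{-1}\,\Pi U.$$

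A shift by $t$ turns $\Pi BB^T\Pi$ into $1-\mathcal H_t^2$. Moreover, $UW^{-1}=BU^{-1}$ and $Ue_\lambda=\sigma_+(\lambda)e_\lambda$. For $\lambda,\lambda'$ with positive real parts we obtain

$$\sigma_+(\lambda)\sigma_+(\lambda')\,(e_\lambda,W_t^{-1}e_{\lambda'})=\frac1{\lambda+\lambda'}-\left(f_\lambda,(1-\mathcal H_t^2)^{-1}f_{\lambda'}\right),\tag{19}$$

where $f_\lambda(s)=(Be_\lambda)(t+s)$.

Summing the residues of $R(z)e^{z(t+s)}/(z+\lambda)$ gives

$$f_\lambda=\epsilon\,e_\lambda+\Phi\,\mathsf v(\lambda),\qquad \epsilon=R(-\lambda)e^{-\lambda t}.\tag{20}$$

Write $\mathsf v=\mathsf v(\lambda)$ and $\hat{\mathsf v}=\mathsf v(-\lambda)=-\Phi^Te_\lambda$, and use primes for $\lambda'$. By Eq. (16), $(1-\mathcal H_t^2)^{-1}=1+\Phi\mathsf{KD}\Phi^T$. The last inner product in Eq. (19) therefore equals

$$\epsilon\epsilon'\left[\frac1{\lambda+\lambda'}+\hat{\mathsf v}^T\mathsf{KD}\hat{\mathsf v}'\right]-\epsilon\,\hat{\mathsf v}^T\mathsf D\mathsf v'-\epsilon'\,\mathsf v^T\mathsf D\hat{\mathsf v}'+\mathsf v^T\mathsf{KD}\mathsf v'.\tag{21}$$

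At $\lambda=\lambda_a$ we have $\epsilon=0$, because $-\lambda_a$ is a pole of $\sigma_+$. As $\lambda\to0$,

$$\epsilon=1-(t+\tau)\lambda+O(\lambda^2),\qquad \tau=2\sum_j\left(\lambda_j^{-1}-z_j^{-1}\right).$$

With $\mathsf v_a=\mathsf v(\lambda_a)$ and $\mathsf v_0=\mathsf v(0)$, this gives for $a,b\ge1$

$$\begin{aligned}
\mathsf M_{ab}&=\frac{(\lambda_a+\lambda_b)^{-1}-\mathsf v_a^T\mathsf K(1-\mathsf K^2)^{-1}\mathsf v_b}{\sigma_+(\lambda_a)\sigma_+(\lambda_b)},\\
\mathsf M_{0a}=\mathsf M_{a0}&=\frac{\lambda_a^{-1}+\mathsf v_0^T(1+\mathsf K)^{-1}\mathsf v_a}{\sigma_+(0)\sigma_+(\lambda_a)},\\
\mathsf M_{00}&=\frac{t+\tau+2\,\mathsf v_0^T(1+\mathsf K)^{-1}\mathsf v_0}{\sigma(0)}.
\end{aligned}\tag{22}$$

### E. The Visibility

Combining Eqs. (8), (11) and (18), with $\boldsymbol\mu=(\mu_0,\dots,\mu_N)^T$, we find for every $t\ge0$

$$\boxed{\ \nu(t)=\frac{\exp\left[-\tfrac12ct-ik\,\boldsymbol\mu^T(1+\mathsf{MG})^{-1}\mathsf M\,\boldsymbol\mu\right]}{\sqrt{E\,\det(1-\mathsf K^2)\,\det(1+\mathsf{MG})}}\ }\tag{23}$$

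Every quantity in this formula is given explicitly in terms of the roots $z_j$.

Suppose that the components belonging to roots with $\operatorname{Re}z_j\ge\Lambda$ are dropped from $\mathsf K$ and $\mathsf v$, while the constants are kept exact. By Eqs. (14)–(16), this changes $\nu$ by a relative amount $O(e^{-\Lambda t})$ at large $t$. For a weakly damped Ohmic beam the Matsubara roots have $\Lambda\simeq2\pi k_BT$. Beyond the thermal time, $\mathsf K$ is therefore a $2\times2$ matrix, and Eq. (23) is an elementary function of $e^{-z_1t}$, $e^{-z_2t}$ and $t$.

At long times $\mathsf K$ and $\mathsf v$ vanish. The limit of $\det(1+\mathsf{MG})$ is nonzero, because the half-line version of $A_t$ also has a positive definite imaginary part. Thus $|\nu|e^{\Gamma t}$ tends to a nonzero constant, which Eq. (23) gives explicitly, and

$$\Gamma=\frac12\operatorname{Re}\sum_j(z_j-\lambda_j)+kx_*^2\,\frac{\operatorname{Im}\sigma(0)}{|\sigma(0)|^2}.\tag{24}$$

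The first term equals $\int d\omega\,\ln|\sigma(-i\omega)|/4\pi$, a rate of the form known from Refs. [7,8]. The second term is the additional decay away from the degeneracy point.

For $x_*=0$ the transients are built from the exponentials $e^{-(z_i+z_j)t}$. The recoherence of an underdamped beam is the beat at $z_1+z_2$. Its period is $2\pi/|\operatorname{Im}(z_1+z_2)|$, and it fades relative to the background at the rate $\operatorname{Re}(z_1+z_2)$.

## VI. RECOHERENCE CONDITION

### A. High Quality Factor

Consider Ohmic damping at the degeneracy point, with $k_\pm=\pm\zeta m\omega_0^2$, and measure time in units of $1/\gamma$. Let $Q\to\infty$ with $t$ and the following quantities fixed:

$$r=\zeta Q,\qquad n=(e^{\beta\omega_0}-1)^{-1},\qquad \alpha_0^2=m\omega_0x_0^2/2 .$$

Define

$$g=\frac{1+ir}{2},\qquad g_T=g+irn,\qquad \kappa=\kappa'+i\kappa''=\sqrt{g^2+irn},\qquad\kappa'>0 .$$

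Equation (10) gives $\sigma(\pm i\omega_0+z)\to(\kappa^2-z^2)/(\tfrac14-z^2)$. Hence $\lambda_{1,2}\simeq\tfrac12\pm i\omega_0$ and $z_{1,2}\simeq\kappa\pm i\omega_0$. The other roots drop out, since they satisfy $z_j-\lambda_j=O(Q^{-1}j^{-3})$.

With $\delta=(1-2\kappa)/(1+2\kappa)$ one finds

$$c\to2\kappa-1,\qquad E\to(1-\delta^2)^{-2},\qquad R_{1,2}\to2\kappa\delta,\qquad \mu_{1,2}\simeq x_0/2 .$$

In the $2\times2$ blocks the diagonal elements of $\mathsf K$, $\mathsf G$ and $\mathsf M$ vanish, while

$$\mathsf K_{12}^2\to\delta^2e^{-2\kappa t},\qquad\mathsf G_{12}\to\frac{r^2}4,\qquad \mathsf M_{12}\to\frac{\sinh\kappa t}{\kappa u_0},$$

where $u_0=\cosh\kappa t+(\kappa+1/4\kappa)\sinh\kappa t$. Also $\det W_t\to e^{-t}u_0^2$. Since $\kappa^2+\tfrac14+\tfrac14r^2=g_T$, Eq. (23) becomes

$$\nu=\frac{e^{t/2}}{u}\exp\left(-ir\alpha_0^2\,\frac{\sinh\kappa t}{\kappa u}\right),\qquad u=\cosh\kappa t+\frac{g_T}{\kappa}\sinh\kappa t.\tag{25}$$

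This is the known master-equation solution [2–4], which provides a check on Eq. (23). We now determine when its modulus increases.

### B. Number of Peaks

Let $w=(\dot u/u-g)/ir$. Differentiating Eq. (25) gives

$$\frac{d}{dt}\ln|\nu|=r\operatorname{Im}\left(w+\alpha_0^2u^{-2}\right),\qquad \dot w=n-w-irw(w+1),\qquad w(0)=n.\tag{26}$$

Take $\alpha_0=0$ and $n>0$. Each interval on which $\operatorname{Im}w>0$ then ends in one recoherence peak. The explicit solution is

$$w=w_\infty\frac{1-qe^{-2\kappa t}}{1-q_Te^{-2\kappa t}},\qquad w_\infty=\frac{\kappa-g}{ir}=n\,\frac{\kappa+g^*}{\kappa+g_T},\tag{27}$$

where

$$q=\frac{g^*-\kappa}{g^*+\kappa},\qquad q_T=\frac{g_T-\kappa}{g_T+\kappa}.\tag{28}$$

The relations $\kappa'^2-\kappa''^2=(1-r^2)/4$ and $\kappa'\kappa''>r/4$ imply $\kappa'>1/2$ and $\kappa''>r/2$. Thus $\kappa$, $\kappa+g^*$ and $\kappa+g_T$ lie in the first quadrant, and $w_\infty$ lies in the fourth. Also $|q_T|<1$ and $\operatorname{Im}q<0$. We take $\arg q\in(\pi,2\pi)$.

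On the line $\operatorname{Re}w=-1/2$, Eq. (26) gives $\operatorname{Re}\dot w=n+1/2>0$. Hence $\operatorname{Re}w>-1/2$ at all times. Whenever $w$ is real and nonzero,

$$\frac{d}{dt}\arg w=-r(w+1)<0 .$$

The trajectory can therefore cross the real axis only clockwise around the origin. If it avoids the origin, the number $\mathcal N$ of peaks is fixed by its total change of argument, which equals $\operatorname{Arg}w_\infty-2\pi\mathcal N$.

This change can also be read from Eq. (27). The denominator stays in the right half-plane. The numerator crosses the negative real axis, always clockwise, exactly at those times

$$t=\frac{\arg q+2\pi j}{2\kappa''},\qquad j=0,1,\dots,$$

for which $|q|e^{-2\kappa't}>1$. Each crossing contributes $-2\pi$. The endpoints contribute

$$\operatorname{Arg}(1-q_T)-\operatorname{Arg}(1-q)=\operatorname{Arg}(\kappa+g^*)-\operatorname{Arg}(\kappa+g_T)=\operatorname{Arg}w_\infty .$$

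Comparing the two counts gives

$$\boxed{\ \mathcal N=\#\left\{j\ge0:\ \arg q+2\pi j<\frac{\kappa''}{\kappa'}\ln|q|\right\}\ }\tag{29}$$

If equality holds for some $j$, the trajectory passes through the origin with $\dot w=n$ and $\operatorname{Im}\ddot w=-rn<0$. It then touches the real axis from below and adds no peak, so Eq. (29) remains valid. Recoherence occurs if and only if the inequality holds for $j=0$.

As $n\to0$, we have $\kappa\to g$ and $q\to-ir$. The condition becomes

$$r\ln r>\frac{3\pi}2,\qquad\text{that is,}\qquad \zeta Q\gtrsim3.64.\tag{30}$$

As $n\to\infty$ with $\sinh2\vartheta=4n/r$ fixed, we have $\kappa\simeq\tfrac r2(\sinh\vartheta+i\cosh\vartheta)$. The condition becomes

$$\ln\coth\frac\vartheta2>\left(\frac{3\pi}2-\arctan\sinh\vartheta\right)\tanh\vartheta .$$

It holds for $\vartheta<0.3966$, that is, for

$$\zeta Q\gtrsim4.55\,n.\tag{31}$$

### C. Classical Noise

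With linear coupling, classical noise can imitate recoherence [17]. With quadratic coupling, Ref. [6] found no recoherence for an undamped classical oscillator. The latter statement extends to every noise spectrum.

Replace $x(s)$ at the degeneracy point by any zero-mean classical Gaussian process with continuous covariance, independent of the SQUID. The process need not be stationary. Let $C_j(t)\ge0$ be the ordered eigenvalues of its covariance operator on $(0,t)$. Setting $\chi=0$ and $\mu=0$ in Eq. (8) gives

$$|\nu(t)|=\prod_j\left[1+4k^2C_j(t)^2\right]^{-1/4}.\tag{32}$$

For $t<t'$, the covariance operator on $(0,t)$ is a compression of the one on $(0,t')$. The min–max principle then gives $C_j(t)\le C_j(t')$, so $|\nu|$ never increases. A single peak of the kind counted by Eq. (29) excludes all such classical models.

## VII. ESTIMATION OF PARAMETERS

The device of Ref. [1] has $\zeta=2.5\times10^{-4}$, $Q=10^4$, $n=1.2$ and $\alpha_0=0.18$. We interpret $Q$ as in Eq. (4) and use the limit of section VI. Then

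$$r=2.5,\quad\kappa=1.252+1.697i,\quad w_\infty=0.179-0.301i,\quad |q_T|=0.429,\quad|1-q_T|=0.680 .$$

Since $(\kappa''/\kappa')\ln|q|=0.70$ and $\arg q=4.21$, Eq. (29) gives $\mathcal N=0$. In particular, $\operatorname{Im}w<0$ for all $t>0$.

The initial displacement does not restore recoherence. To see this, write

$$u=e^{\kappa t}\,\frac{1-q_Te^{-2\kappa t}}{1-q_T}$$

and consider two ranges of time.

- For $t\le1/2$, $\arg u$ increases from zero at the rate $r(\tfrac12+\operatorname{Re}w)>0$ and stays below $1.33<\pi/2$. Hence $\operatorname{Im}u^{-2}\le0$.
- For $t\ge1/2$, Eq. (27) gives $|w-w_\infty|<0.24$, and $\alpha_0^2|u|^{-2}<0.01$. Their sum is smaller than $|\operatorname{Im}w_\infty|$.

By Eq. (26), the visibility decreases at all times. At $t_1=2\pi/\zeta\omega_0$, where Ref. [1] predicted a peak of height $e^{-1}$, it equals $0.10$ and is still falling. The earlier estimate follows only the mean positions of the two wave packets. It omits dephasing by exchange of thermal phonons, which dominates when $n\gg\alpha_0^2$.

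A better resonator removes the difficulty. At $n=1.2$, the condition in Eq. (29) fails for $r=9.0$ and holds for $r=9.2$, which corresponds to $Q\simeq3.7\times10^4$. With $\alpha_0=0$ and the other parameters unchanged, Eqs. (25) and (29) give:

| $Q$ | Number of peaks | Visibility at $t_1/2$ | Visibility at $t_1$ |
|---|---|---|---|
| $10^5$ | 3 | 0.29 | 0.45 |
| $10^6$ | 55 | 0.29 | 0.88 |

## VIII. DISCUSSION AND CONCLUSIONS

Equation (23) replaces the estimated damping factor of Ref. [1] by an exact solution that includes the initial correlations between the beam and its bath. It contains the master-equation result as a limit, and it remains valid for strong damping, strong coupling and temperatures below the mechanical linewidth. It also describes operation away from the degeneracy point, which Ref. [1] suggested but did not solve.

The solution retains the adiabatic approximation and the second-order expansion in Eq. (1), and it omits other sources of qubit decoherence. Equation (8) holds for a general harmonic bath, whereas Eq. (23) requires a rational susceptibility. The peak count (29) concerns an undisplaced beam in the limit of large $Q$. The classical result (32) does not cover non-Gaussian noise or noise with nonzero mean.

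Within these limits, recoherence requires $\zeta Q$ to exceed about $3.64$ near the ground state and $4.55\,n$ at high temperature. Meeting this threshold would allow a test that no zero-mean classical Gaussian description of the beam can pass.
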